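\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Tor}{\mathbb T}
\newcommand{\ep}{\epsilon}
\newcommand{\omp}{\omega_\perp}
\newcommand{\dep}{\delta_\perp}
\newcommand{\w}{\mathbf w}
\newcommand{\V}{\mathcal V}
\newcommand{\En}{\mathcal E}
\newcommand{\Dom}{\mathcal D}
\newcommand{\mA}{m_A^N}
\newcommand{\mB}{m_{B,\Omega}^N}

\begin{document}

\title{\bf A short justification of the reduced models for
Bose-Einstein condensates in optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
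Aftalion and Helffer proved that, in several asymptotic regimes, the
ground state energy of a rotating condensate in an optical lattice is
given by a one-dimensional or a two-dimensional functional. We obtain
both reductions from one elementary comparison. The wave function is
projected on the low modes of the confined direction, and then damped
by an explicit factor where its density is large. This operation never
increases the energy and loses little mass. The proof also removes one
of the two hypotheses of each reduction theorem: it is enough that the
reduced energy be small compared with the spectral gap.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Rotating condensates in an optical lattice}

A standing laser wave cuts a trapped Bose gas into a row of thin
layers. If the radial trap is very tight, the radial profile is frozen
and only the distribution along the axis remains to be found. If the
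lattice gives the stronger confinement, the axial profile of each layer
is frozen and one is left with planar problems, in which rotation can
create vortices. Models of the two kinds are used in physics
\cite{KMPS,SnSt}, and Aftalion and Helffer \cite{AH} derived them from
the three-dimensional Gross-Pitaevskii energy. The purpose of this
paper is to give a simpler proof of their reduction theorems.

We work in the setting of \cite{AH}. Fix $T>0$ and an integer $N\ge1$,
and let $\Tor=\R/NT\mathbb Z$. The energy is
\begin{multline}\label{defQ}
Q(\Psi)=\int_{\R^2\times\Tor}\Big(\frac12|(\nabla-i\mathbf A)\Psi|^2
+\frac12(\omp^2-\Omega^2)r^2|\Psi|^2\\
+W_\ep(z)|\Psi|^2+g|\Psi|^4\Big)\,dx\,dy\,dz,
\end{multline}
where
\begin{itemize}
\item $r^2=x^2+y^2$ and $\mathbf A=\Omega(-y,x,0)$;
\item the rotation speed and the trap frequency satisfy
$0\le\Omega<\omp$;
\item $g\ge0$ is the coupling constant;
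\item $W_\ep=\ep^{-2}\w$, with $\ep>0$, is the lattice potential.
\end{itemize}

\begin{assumption}\label{assw}
The function $\w$ is smooth, even and $T$-periodic. It vanishes on
$T\mathbb Z$, is positive elsewhere, and $\w''(0)>0$.
\end{assumption}

Let $\Dom=\{\Psi\in H^1(\R^2\times\Tor):\ r\Psi\in L^2\}$, and let
$M(\Psi)=\int_{\R^2\times\Tor}|\Psi|^2$ be the mass. The ground state
energy, written $E^{per,N}_\Omega$ in \cite{AH}, is
\[
E=\inf\{Q(\Psi):\ \Psi\in\Dom,\ M(\Psi)=1\}.
\]
In asymptotic statements $\w$ and $N$ are fixed, while $\ep$, $g$,
$\omp$ and $\Omega$ may all vary, and $\alpha\ll\beta$ means
$\alpha/\beta\to0$.

\subsection{The linear model}

The quadratic part of $Q$ is the form of $H_\perp+H_z$, where
\[
H_\perp=-\frac12\big(\nabla_{x,y}-i\Omega(-y,x)\big)^2
+\frac12(\omp^2-\Omega^2)r^2,
\qquad
H_z=-\frac12\frac{d^2}{dz^2}+W_\ep
\]
act in $L^2(\R^2)$ and $L^2(\Tor)$. The lowest eigenvalue of $H_\perp$
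is $\omp$. Its eigenfunction and the gap above it are
\[
\psi_\perp=(\omp/\pi)^{1/2}e^{-\omp r^2/2},\qquad \dep=\omp-\Omega .
\]
We write $\lambda_1\le\lambda_2\le\cdots$ for the eigenvalues of $H_z$
and $\phi_1,\phi_2,\dots$ for corresponding orthonormal eigenfunctions.
Since $\Tor$ contains $N$ wells, the relevant gap is
\[
\delta_z=\lambda_{N+1}-\lambda_1 ,
\]
which is of order $1/\ep$ for small $\ep$.

\subsection{The reduced functionals}

Each reduced model is the restriction of $Q$ to a subspace of $\Dom$.

\begin{itemize}
\item In Case (A) one takes $\Psi=\psi_\perp(x,y)\phi(z)$. Then
$Q(\Psi)-\omp M(\Psi)$ equals
\begin{equation}\label{defEA}
\En_A^N(\phi)=\int_\Tor\Big(\frac12|\phi'|^2+W_\ep|\phi|^2
+\frac{g\omp}{2\pi}|\phi|^4\Big)dz .
\end{equation}
Its infimum over $L^2$-normalized $\phi$ is denoted by $\mA$.

\item In Case (B) one takes $\Psi=\sum_{j=1}^N\psi_j(x,y)\phi_j(z)$.
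The infimum of $Q(\Psi)-\lambda_1$ over such functions of mass one is
denoted by $\mB$. In \cite{AH} the span of $\phi_1,\dots,\phi_N$ is
described by its Wannier basis, which gives the same infimum.
\end{itemize}

By definition, $E\le\omp+\mA$ and $E\le\lambda_1+\mB$. The problem is
to prove matching lower bounds.

\subsection{Main results}

\subsubsection{Case (A): reduction to the axis}

\begin{theorem}\label{thA}
For all $N\ge1$, $\ep>0$, $g\ge0$ and $0\le\Omega<\omp$,
\begin{equation}\label{boundA}
\mA\Big(1-\frac{18\,\mA}{\dep}\Big)\le E-\omp\le\mA .
\end{equation}
In particular, $E=\omp+\mA(1+o(1))$ whenever $\mA\ll\dep$.
\end{theorem}

This contains Theorem 4.1 of \cite{AH}, which reaches the last
conclusion under the additional hypothesis
$g(2\omp-\Omega)\mA\dep^{-3/2}\ll1$. The two explicit regimes of
\cite[Theorems 1.3 and 1.4]{AH} follow.

\begin{corollary}\label{corA}
Let $\ep\to0$ and let $c>0$ be fixed. Then $E=\omp+\mA(1+o(1))$ in the
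Weak Interaction regime
\begin{equation}\tag{AWI}\label{AWI}
\ep\dep\gg1,\qquad g\omp\ep^{1/2}\le c,
\end{equation}
and in the Thomas-Fermi regime
\begin{equation}\tag{ATF}\label{ATF}
g\omp\ep^{1/2}\gg1,\qquad g\omp\ep^2\le c,\qquad
(g\omp)^{5/12}\ep^{-1/6}\ll\dep^{3/8}.
\end{equation}
\end{corollary}

\subsubsection{Case (B): reduction to the layers}

\begin{theorem}\label{thB}
There are $C,\ep_0>0$, depending only on $\w$ and $N$, such that for
all $\ep\le\ep_0$, $g\ge0$ and $0\le\Omega<\omp$,
\begin{equation}\label{boundB}
\mB\big(1-C\ep\,\mB\big)\le E-\lambda_1\le\mB .
\end{equation}
In particular, $E=\lambda_1+\mB(1+o(1))$ whenever $\ep\to0$ and
$\ep\,\mB\ll1$.
\end{theorem}

This contains Theorem 6.1 of \cite{AH}, which also assumes
$g\,\mB\,\ep^{1/2}\ll1$. The next statement contains
\cite[Theorems 1.5 and 1.6]{AH}.

\begin{corollary}\label{corB}
Let $\ep\to0$ and let $c>0$ be fixed. Then $E=\lambda_1+\mB(1+o(1))$ in
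the Weak Interaction regime
\begin{equation}\tag{BWI}\label{BWI}
g\ep^{-1/2}\le c,\qquad \omp\ep\ll1,
\end{equation}
and in the Thomas-Fermi regime
\begin{equation}\tag{BTF}\label{BTF}
g\ep^{-1/2}\gg1,\qquad \omp g^{1/2}\ep^{3/4}\ll1 .
\end{equation}
\end{corollary}

The third Thomas-Fermi condition of \cite{AH},
$g^{3/2}\ep^{1/4}\omp\ll1$, is not needed. For example, $\omp=1$ and
$g=1/\ep$ satisfy \eqref{BTF} and violate that condition.

\subsubsection{Comparison with earlier proofs}

The proof in \cite{AH} adapts an argument of Aftalion and Blanc
\cite{AB}, once for each case. A minimizer is split into its projection
on the reduced space and a remainder. The derivatives of the remainder
are estimated direction by direction. The diamagnetic inequality, an
anisotropic Sobolev inequality and interpolation then bound the
remainder in $L^4$, and the additional hypotheses come from this bound.

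For traps without rotation, Lieb, Seiringer and Yngvason \cite{LSY} and
Schnee and Yngvason \cite[Theorem 2.1]{SY} had already obtained
dimension reduction when the reduced energy is small compared with the
gap. The short proof in \cite{SY} linearizes the energy around the
reduced minimizer, quotes an $L^\infty$ bound for this minimizer, and
applies Temple's inequality on each slice. It needs the reduced
minimizer to be a ground state of its own mean-field operator. This can
fail under rotation. Indeed it would force the Gross-Pitaevskii energy
to equal its convex relaxation to density matrices, and Seiringer
\cite{Se} showed that the two differ at strong coupling.

We keep from \cite{AB,AH} the orthogonal splitting, and from \cite{AH}
the final normalization step. As in \cite{SY}, we use the gap on each
slice. What changes is the comparison function. Instead of the
projection $a$ of $\Psi$, we use
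\begin{equation}\label{damp}
b=\frac{a}{\sqrt{1+\gamma\|a\|^2}},
\end{equation}
where $\|a\|^2$ is the mass of the slice and $\gamma$ is an explicit
constant. The reduced energy of $b$ is at most that of $\Psi$, with no
error term, so only the lost mass has to be estimated. One application
of the Cauchy-Schwarz inequality controls both the interaction and the
mass. This step uses no minimizer, no Euler-Lagrange equation, and no
Sobolev, diamagnetic or Temple inequality. It is the same for both
cases, for all $N$ and all $\Omega$.

That composition with a contraction lowers a Dirichlet integral is
classical \cite{BD}. Effective interactions that weaken at high density
are familiar from the variational models of Salasnich, Parola and
Reatto \cite{SPR}. We know of no earlier use of \eqref{damp} to prove a
reduction theorem.

\subsection{Organization of the paper}

Section \ref{slin} collects the facts about $H_\perp$ and $H_z$ that we
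need. Only two results are quoted, both linear: the spectrum of the
oscillator and the harmonic approximation. Section \ref{sred} proves
Theorems \ref{thA} and \ref{thB} together. Section \ref{sest} deduces
the corollaries, with one test function for each. The finer asymptotics
of the reduced energies and the tunneling models, which \cite{AH} also
studies, are not used and are not discussed.

\section{Analysis of the linear model}\label{slin}

From now on $\|\cdot\|_p$ is the $L^p$ norm in the variables to be
eliminated, that is on $\R^2$ in Case (A) and on $\Tor$ in Case (B),
and $\|\cdot\|=\|\cdot\|_2$. For the space $\V$ of retained modes we
need constants $\kappa,\nu>0$ such that
\begin{equation}\label{kn}
\|a\|_\infty^2\le\kappa\|a\|^2,\qquad \|a\|_4^4\ge\nu\|a\|^4
\qquad\text{for all }a\in\V .
\end{equation}
Only the ratio $\kappa/\nu$ will enter the final bound.

\subsection{The transverse oscillator}

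The eigenvalues of $H_\perp$, with multiplicity, are the Fock-Darwin
levels $\omp+(\omp-\Omega)j+(\omp+\Omega)k$, for integers $j,k\ge0$.
Hence $H_\perp-\omp\ge\dep$ on the orthogonal complement of
$\V=\mathbb C\psi_\perp$. A Gaussian integral gives \eqref{kn} with
\begin{equation}\label{knA}
\kappa=\frac{\omp}{\pi},\qquad \nu=\frac{\omp}{2\pi}.
\end{equation}

\subsection{The first band in the semi-classical regime}

We use the harmonic approximation \cite{Si,HeSj} in the following form.
Let $v\ge0$ be smooth on a circle, with a finite nonempty set of zeros
$z_i$, all nondegenerate. For fixed $j$, the $j$-th eigenvalue of
$-\frac{\ep^2}{2}\frac{d^2}{dz^2}+v$, divided by $\ep$, tends as
$\ep\to0$ to the $j$-th smallest of the numbers
$(n+\frac12)\sqrt{v''(z_i)}$, $n=0,1,\dots$, counted with multiplicity.
For $\ep^2H_z$, which has $N$ identical wells, this gives
\begin{equation}\label{harm}
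\ep\lambda_j\to\tfrac12\sqrt{\w''(0)}\quad(1\le j\le N),\qquad
\ep\delta_z\to\sqrt{\w''(0)} .
\end{equation}

\begin{lemma}\label{band}
There is $C=C(\w,N)$ such that, for small $\ep$, the space
$\V=\operatorname{span}(\phi_1,\dots,\phi_N)$ satisfies \eqref{kn} with
$\kappa=C\ep^{-1/2}$ and $\nu=C^{-1}\ep^{-1/2}$.
\end{lemma}

\begin{proof}
Let $a\in\V$ with $\|a\|=1$. By \eqref{harm},
\[
\frac12\|a'\|^2+\ep^{-2}\int_\Tor\w|a|^2\le\lambda_N\le C/\ep .
\]
Thus $\|a\|_\infty^2\le(NT)^{-1}+2\|a\|\,\|a'\|\le C\ep^{-1/2}$. The
same bound gives $\int\rho|a|^2\le C$ for the weight $\rho=1+\w/\ep$.
Since $\w(z)\ge z^2/C$ for $|z|\le T/2$, we also have
$\int_\Tor\rho^{-1}\le C\ep^{1/2}$. By H\"older's inequality,
\[
1=\Big(\int_\Tor|a|^2\Big)^3
\le\int_\Tor|a|^4\;\int_\Tor\rho|a|^2\;\int_\Tor\rho^{-1}
\le C\ep^{1/2}\|a\|_4^4 .\qedhere
\]
\end{proof}

\section{Justification of the two reductions}\label{sred}

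\subsection{Main result}

We write $\R^2\times\Tor$ as $X\times Y$, where $X$ carries the
variables that are kept and $Y$ those that are eliminated. The two
cases differ only through the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
 &\text{Case (A)}&\text{Case (B)}\\ \hline
X,\ Y&\Tor,\ \R^2&\R^2,\ \Tor\\
\text{derivative $D$ on }X&\partial_z&\nabla_{x,y}-i\Omega(-y,x)\\
\text{potential $U$ on }X&W_\ep&\frac12(\omp^2-\Omega^2)r^2\\
\text{operator $H$ on }Y&H_\perp&H_z\\
\text{retained modes }\V&\mathbb C\psi_\perp&
 \operatorname{span}(\phi_1,\dots,\phi_N)\\
\lambda,\ \delta,\ m&\omp,\ \dep,\ \mA&\lambda_1,\ \delta_z,\ \mB
\end{array}
\]
In both cases $U\ge0$, and the components of $D$ have the form
$D_j=\partial_j-iA_j$, with $A_j$ a real function on $X$. Let $h\ge0$
be the quadratic form of $H-\lambda$, and let $P$ be the orthogonal
projection of $L^2(Y)$ onto $\V$. By the spectral theorem,
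\begin{equation}\label{gap}
h(v)\ge h(Pv)+\delta\|v-Pv\|^2
\end{equation}
for every $v$ in the form domain of $H$.

We regard $\Psi\in\Dom$ as a function on $X$ with values in $L^2(Y)$.
Thus $\|\Psi\|$, $\|\Psi\|_4$ and $h(\Psi)$ are functions defined
almost everywhere on $X$. Set
\begin{equation}\label{defE}
\En(\Psi):=Q(\Psi)-\lambda M(\Psi)
=\int_X\Big(\frac12\|D\Psi\|^2+U\|\Psi\|^2+h(\Psi)+g\|\Psi\|_4^4\Big).
\end{equation}
All four terms are nonnegative. The infimum of $\En$ over functions of
mass one is $E-\lambda$, and its infimum over $\V$-valued functions of
mass one is $m$.

\begin{proposition}\label{main}
Assume \eqref{kn}, and let $K=1+4\kappa/\nu$. For every $\Psi\in\Dom$
there is a $\V$-valued $b\in\Dom$ such that
\begin{equation}\label{comp}
\En(b)\le\En(\Psi),\qquad
0\le M(\Psi)-M(b)\le\frac K\delta\,\En(\Psi).
\end{equation}
\end{proposition}

\subsection{Proof of Theorems \ref{thA} and \ref{thB}}

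We claim that
\begin{equation}\label{general}
m\Big(1-\frac{2Km}{\delta}\Big)\le E-\lambda\le m .
\end{equation}
The upper bound holds by definition. For the lower bound it suffices to
consider $\Psi$ with $M(\Psi)=1$ and $\En(\Psi)\le m$. Take $b$ from
Proposition \ref{main} and put $\mu=M(b)$, so that
$1-Km/\delta\le\mu\le1$.

The terms of $\En$ are nonnegative and homogeneous of degree two or
four. Hence $\En(b)\ge\mu^2\En(b/\sqrt\mu)\ge\mu^2m$ if $\mu>0$, and
$\En(b)\ge\mu^2m$ is trivial if $\mu=0$. Therefore
\[
\En(\Psi)\ge\En(b)\ge\mu^2m\ge(2\mu-1)m\ge m(1-2Km/\delta),
\]
which proves \eqref{general}.

In Case (A), \eqref{knA} gives $K=9$, and \eqref{general} is
\eqref{boundA}. In Case (B), Lemma \ref{band} and \eqref{harm} give
$K\le C$ and $1/\delta\le C\ep$ for small $\ep$, and \eqref{boundB}
follows. \qed

\subsection{Proof of Proposition \ref{main}}

Define
\[
a=P\Psi,\quad u=\Psi-a,\quad \gamma=\frac{4g\kappa}{\delta},\quad
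\theta=\big(1+\gamma\|a\|^2\big)^{-1/2},\quad b=\theta a,
\]
and
\[
F=g\|\Psi\|_4^4+\delta\|u\|^2 .
\]
Both $\theta\in(0,1]$ and $F$ are functions on $X$. Since $P$ commutes
with $D$, we have $\|Da\|\le\|D\Psi\|$, and \eqref{gap} yields
\begin{equation}\label{split}
\En(\Psi)\ge\int_X\Big(\frac12\|Da\|^2+U\|a\|^2+h(a)+F\Big).
\end{equation}

\paragraph{The interaction.}
Expanding $|\Psi|^2=|a+u|^2$ gives $|a|^2\le|\Psi|^2+2|a|\,|u|$. Take
norms in $L^2(Y)$ and use the first inequality of \eqref{kn}:
\[
\|a\|_4^2\le\|\Psi\|_4^2+2\sqrt\kappa\,\|a\|\,\|u\| .
\]
Multiply by $\sqrt g$ and apply the Cauchy-Schwarz inequality in $\R^2$:
\[
\sqrt g\,\|a\|_4^2
\le 1\cdot\sqrt g\,\|\Psi\|_4^2+\sqrt\gamma\,\|a\|\cdot\sqrt\delta\,\|u\|
\le\theta^{-1}\sqrt F .
\]
Since $\|b\|_4^4=\theta^4\|a\|_4^4$, we obtain
\begin{equation}\label{key}
g\|b\|_4^4\le g\theta^2\|a\|_4^4\le F .
\end{equation}

\paragraph{The mass.}
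We have $1-\theta^2=\gamma\theta^2\|a\|^2$. By the second inequality of
\eqref{kn} and by \eqref{key},
\[
0\le\|\Psi\|^2-\|b\|^2=\|u\|^2+\gamma\theta^2\|a\|^4
\le\frac F\delta+\frac{4\kappa}{\nu\delta}\,g\theta^2\|a\|_4^4
\le\frac K\delta\,F .
\]
As $\int_XF\le\En(\Psi)$ by \eqref{split}, integration over $X$ proves
the second part of \eqref{comp}.

\paragraph{The quadratic terms.}
On the finite-dimensional space $\V$, the map
$v\mapsto v/\sqrt{1+\gamma\|v\|^2}$ is smooth, has bounded derivative
and vanishes at $0$. Since $a\in H^1(X;\V)$, the chain rule applies and
$b\in H^1(X;\V)$. Together with $|rb|\le|ra|\in L^2$, this shows that
$b\in\Dom$.

Because $A_j$ is real,
$p_j:=\operatorname{Re}\langle a,\partial_ja\rangle
=\operatorname{Re}\langle a,D_ja\rangle$. We find
$D_jb=\theta(D_ja-\gamma\theta^2p_j\,a)$. Using
$\gamma\theta^2\|a\|^2=1-\theta^2$ once more,
\[
\|D_jb\|^2=\theta^2\|D_ja\|^2-\gamma\theta^4(1+\theta^2)\,p_j^2
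\le\|D_ja\|^2 .
\]
Also $U\|b\|^2\le U\|a\|^2$ and $h(b)=\theta^2h(a)\le h(a)$, since
$\theta$ is constant on each slice. With \eqref{key}, each of the four
terms of $\En(b)$ is at most the corresponding term on the right of
\eqref{split}. Hence $\En(b)\le\En(\Psi)$. \qed

\begin{remark}
The proof also locates the minimizers. Let $\Psi$ be one, and suppose
that $\eta=Km/\delta<1$. Since $(1-\theta)^2\le1-\theta^2$, we have
$M(\Psi-b)\le1-M(b)\le\eta$. After normalization, $b$ has reduced
energy at most $m(1-\eta)^{-2}$. So for small $\eta$, every minimizer
is close in $L^2$ to an almost minimizer of the reduced functional.
\end{remark}

\section{The explicit regimes: estimates for $\mA$ and $\mB$}\label{sest}

It remains to check that $m\ll\delta$ in each of the four regimes.
Upper bounds on $m$ suffice. Here $\ep\le1$ is small, and $C$ depends
only on $\w$, $N$ and $c$.

\subsection{Proof of Corollary \ref{corA}}

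Put $G=g\omp$ and $\ell=\ep^{1/2}+(G\ep^2)^{1/3}$. In both regimes
$G\ep^2\le c$, so $\ell\le\ell_0:=1+c^{1/3}$. Fix a smooth
$L^2$-normalized function $\chi$ supported in $|z|<T/(2\ell_0)$, and
insert $\ell^{-1/2}\chi(z/\ell)$ in \eqref{defEA}. Since
$\w(z)\le Cz^2$,
\[
\mA\le C\Big(\frac1{\ell^2}+\frac{\ell^2}{\ep^2}+\frac G\ell\Big)
\le\frac C\ep\Big(1+\big(G\ep^{1/2}\big)^{2/3}\Big).
\]

\paragraph{Weak Interaction case.}
Under \eqref{AWI}, $\mA\le C/\ep\ll\dep$.

\paragraph{Thomas-Fermi case.}
The last condition of \eqref{ATF}, raised to the power $8/3$, reads
$G^{10/9}\ep^{-4/9}\ll\dep$. Since $G\ep^{1/2}\gg1$,
\[
\mA\le C(G/\ep)^{2/3}
=C\,G^{10/9}\ep^{-4/9}\big(G\ep^{1/2}\big)^{-4/9}\ll\dep .
\]
In both cases Theorem \ref{thA} applies. \qed

\subsection{Proof of Corollary \ref{corB}}

For $\alpha>0$, the normalized function
$\Psi=(\alpha/\pi)^{1/2}e^{-\alpha r^2/2}\phi_1(z)$ satisfies
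\[
Q(\Psi)-\lambda_1=\frac\alpha2\Big(1+\frac g\pi\|\phi_1\|_4^4\Big)
+\frac{\omp^2}{2\alpha}.
\]
By Lemma \ref{band},
$\|\phi_1\|_4^4\le\|\phi_1\|_\infty^2\le C\ep^{-1/2}$. Minimizing over
$\alpha$ gives
\begin{equation}\label{upB}
\mB\le\omp\big(1+Cg\ep^{-1/2}\big)^{1/2}.
\end{equation}

\paragraph{Weak Interaction case.}
Under \eqref{BWI}, $\ep\,\mB\le C\omp\ep\ll1$.

\paragraph{Thomas-Fermi case.}
Under \eqref{BTF}, $\ep\,\mB\le C\omp g^{1/2}\ep^{3/4}\ll1$.
In both cases Theorem \ref{thB} applies. \qed

\begin{remark}
Since $g\ge0$, we have $E\ge\lambda_1+\omp$, while \eqref{upB} gives
$E\le\lambda_1+\omp+Cg\omp\ep^{-1/2}$. The last term is $o(\omp)$ if
$g\ll\ep^{1/2}$, and $o(\lambda_1)$ if $g\omp\ep^{1/2}\ll1$. This
recovers the quasi-linear statement \cite[Theorem 1.2]{AH} as well.
\end{remark}

\begin{thebibliography}{KMPS}

\bibitem[AB]{AB} A. Aftalion and X. Blanc.
Reduced energy functionals for a three-dimensional fast rotating Bose
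Einstein condensates.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008),
339--355.

\bibitem[AH]{AH} A. Aftalion and B. Helffer.
On mathematical models for Bose-Einstein condensates in optical
lattices (expanded version). arXiv:0810.4003 (2008). Theorem numbers
refer to this version. See also \emph{Rev. Math. Phys.} 21 (2009),
229--278.

\bibitem[BD]{BD} A. Beurling and J. Deny.
Dirichlet spaces.
\emph{Proc. Nat. Acad. Sci. U.S.A.} 45 (1959), 208--215.

\bibitem[HeSj]{HeSj} B. Helffer and J. Sj\"ostrand.
Multiple wells in the semi-classical limit I.
\emph{Comm. Partial Differential Equations} 9 (1984), 337--408.

\bibitem[KMPS]{KMPS} M. Kr\"amer, C. Menotti, L. Pitaevskii and
S. Stringari.
Bose-Einstein condensates in 1D optical lattices: compressibility,
Bloch bands and elementary excitations.
\emph{Eur. Phys. J. D} 27 (2003), 247--261.

\bibitem[LSY]{LSY} E. H. Lieb, R. Seiringer and J. Yngvason.
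One-dimensional behavior of dilute, trapped Bose gases.
\emph{Comm. Math. Phys.} 244 (2004), 347--393. arXiv:math-ph/0305025.

\bibitem[SPR]{SPR} L. Salasnich, A. Parola and L. Reatto.
Effective wave equations for the dynamics of cigar-shaped and
disk-shaped Bose condensates.
\emph{Phys. Rev. A} 65 (2002), 043614.

\bibitem[SY]{SY} K. Schnee and J. Yngvason.
Bosons in disc-shaped traps: from 3D to 2D.
\emph{Comm. Math. Phys.} 269 (2007), 659--691. arXiv:math-ph/0510006.

\bibitem[Se]{Se} R. Seiringer.
Gross-Pitaevskii theory of the rotating Bose gas.
\emph{Comm. Math. Phys.} 229 (2002), 491--509. arXiv:math-ph/0110010.

\bibitem[Si]{Si} B. Simon.
Semiclassical analysis of low lying eigenvalues. I. Non-degenerate
minima: asymptotic expansions.
\emph{Ann. Inst. H. Poincar\'e Sect. A} 38 (1983), 295--308.

\bibitem[SnSt]{SnSt} M. Snoek and H. T. C. Stoof.
Theory of vortex-lattice melting in a one-dimensional optical lattice.
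\emph{Phys. Rev. A} 74 (2006), 033615.

\end{thebibliography}

\end{document}
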